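\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\loli}{\multimap}
\newcommand{\sub}{\mathrel{<:}}
\newcommand{\bang}{{!}}
\newcommand{\Let}[2]{\mathsf{let}\;#1=#2\;\mathsf{in}\;}
\newcommand{\Open}[1]{\mathsf{open}\;#1\;\mathsf{in}\;}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cast}[2]{\{#1\}_{#2}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\dv}[1]{\den{#1}^{v}}
\newcommand{\dc}[1]{\den{#1}^{c}}
\newcommand{\cps}[1]{\overline{#1}}
\newcommand{\bind}[2]{(#1\Leftarrow #2)\,}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Erase}{\mathrm{Erase}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CL}{\mathcal{C}_\lambda}
\newcommand{\ax}[2]{(\mathrm{#1}_{#2})}

\title{A continuation-passing proof of soundness and completeness
for a linear computational lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
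\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Selinger and Valiron that
linear categories for duplication are sound and complete for their
call-by-value linear lambda calculus, and that the meaning of a term
does not depend on its type annotations. The proof rests on one fact:
two terms are equivalent exactly when, after forgetting the operator
``$!$'', their continuation-passing translations are
$\beta\eta$-equal. This translation ignores the annotations. It also
maps the term category faithfully to a cartesian closed category, from
which all the axioms of a model are inherited.
\end{abstract}

\section{Introduction}

The semantics of higher-order quantum programs has to account for data
that cannot be copied and for the side-effect of measurement.
Selinger and Valiron \cite{SV08} isolated these two features of their
quantum lambda calculus \cite{SV06} in a generic call-by-value linear
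language. They modelled it by \emph{linear categories for duplication},
which carry a comonad as in the models of linear logic
\cite{Bierman,Benton} and a monad as in \cite{Moggi}. Concrete models
were later built by Malherbe \cite{Malherbe} and by Cho and Westerbaan
\cite{CW}.

The difficulty in \cite{SV08} comes from subtyping. A program can be
annotated with types in many ways, and all of them must be shown
equivalent. The proof outlined there passes through a series of
rewrite systems, and is omitted because of its length. The semantics
then requires a coherence theorem for idempotent comonads, a
verification of each categorical axiom in the term category, and a
further induction to identify the denotation of a term in that
category. The calculus is treated at length in Valiron's thesis
\cite{Valiron}. Our comparison is with the argument as outlined in
\cite{SV08}; we know of no later simplification.

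In this paper, we replace these steps by a single one. Let $\K$ be the
simply typed lambda calculus, regarded as a model in which $!$ is the
identity and the monad is that of continuations. We show that
\emph{terms with the same denotation in $\K$ are equivalent}. To do so
we evaluate a term until it calls an unknown function, and repeat
under binders. The image of the term in $\K$ bounds this process and
determines its result. Independence of the annotations follows because
$\K$ does not see them, and the term category satisfies the axioms of
a model because $\K$ does. The other ingredient is the usual check
that the equations hold for computations in every model, which we
include. We assume two classical facts about the simply typed lambda
calculus, and no result of \cite{SV08}.

The techniques have a history. Coherence of subtyping was proved by
normalization in \cite{BCGS,CG}, and by logical relations in
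\cite{BP}. That the continuation-passing translation \cite{Plotkin}
reflects call-by-value equality is due, in the non-linear case, to
Sabry and Felleisen \cite{SF}; Hasegawa \cite{Hasegawa} studies a
version with a linear target. Our normal forms are a linear variant of
those of the computational lambda calculus \cite{Filinski}, and the
termination argument in Lemma~\ref{lem:eval} is essentially that of
\cite{CW}. Our contribution is to show that the translation remains
faithful when it also forgets linearity and subtyping, and to derive
the theorem from this.

We proceed as follows. Sections~\ref{sec:lang} and~\ref{sec:cat}
recall the language and its models. Section~\ref{sec:den} states the
theorem and checks the equations. Section~\ref{sec:nf} proves that
$\K$ is faithful, and Section~\ref{sec:compl} draws the consequences.

\section{The language}\label{sec:lang}

\subsection{Types and terms}

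Types are given by
$A,B::=\alpha\mid A\loli B\mid A\otimes B\mid\top\mid\bang A$.
A type $\bang A$ is called \emph{banged}, as is a variable of such a
type, or a context of such variables. The other variables are
\emph{linear}. Subtyping is generated by the following rules, in which
$m=0$ or $n\geq1$:
\begin{gather*}
\bang^n\alpha\sub\bang^m\alpha,\qquad \bang^n\top\sub\bang^m\top,\\
\frac{A\sub A'\quad B\sub B'}{\bang^n(A'\loli B)\sub\bang^m(A\loli B')},
\qquad
\frac{A\sub A'\quad B\sub B'}{\bang^n(A\otimes B)\sub\bang^m(A'\otimes B')}.
\end{gather*}
It is a preorder, and a subtype of a banged type is banged. If
$A\sub B$, and $m=0$ or $n\geq1$, then $\bang^nA\sub\bang^mB$.

Core values $U$, terms $M,N$, patterns $q$, values $V,W$ and
\emph{simple values} $S$ are defined, up to renaming of bound
variables, by
\begin{align*}
U&::=x^A\mid c^A\mid *^n\mid\lambda^nx^A.M,\\
M,N&::=U\mid\pair{M,N}^n\mid MN\mid\Let{\pair{x^A,y^B}^n}{M}N\mid\Let{*}{M}N,\\
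q&::=x^A\mid *\mid\pair{x^A,y^B}^n,\\
V,W&::=U\mid\pair{V,W}^n\mid\Let{q}{V}W,\\
S&::=U\mid\pair{S,S'}^n.
\end{align*}
Here $\Let{x^A}{M}N$ stands for $(\lambda^0x^A.N)M$. We write
$\lambda{*}.M$ for $\lambda^0w^\top.\Let{*}{w}M$. Deleting all types
and superscripts from $M$ gives $\Erase(M)$, of which $M$ is an
\emph{indexation}. Each constant $c$ has a banged type $A_c$.

\subsection{Typing judgments}

The valid judgments are those derivable in Table~\ref{tab:typing},
where $\bang\Delta$ is a banged context. We say that $x$ is \emph{used
linearly} in $M$ if it has exactly one free occurrence in $M$, and
this occurrence is not inside an abstraction $\lambda^{n+1}$.

\begin{table}[t]
\small
\begin{gather*}
\frac{A\sub B}{\bang\Delta,x:A\vdash x^B:B}\qquad
\frac{A_c\sub B}{\bang\Delta\vdash c^B:B}\qquad
\frac{}{\bang\Delta\vdash *^n:\bang^n\top}\\[1ex]
\frac{\Delta,x:A\vdash M:B\qquad n=0\text{ or $\Delta$ banged}}
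     {\Delta\vdash\lambda^nx^A.M:\bang^n(A\loli B)}\qquad
\frac{\bang\Delta,\Gamma_1\vdash M:A\loli B\quad\bang\Delta,\Gamma_2\vdash N:A}
     {\bang\Delta,\Gamma_1,\Gamma_2\vdash MN:B}\\[1ex]
\frac{\bang\Delta,\Gamma_1\vdash M:\bang^nA\quad\bang\Delta,\Gamma_2\vdash N:\bang^nB}
     {\bang\Delta,\Gamma_1,\Gamma_2\vdash\pair{M,N}^n:\bang^n(A\otimes B)}\qquad
\frac{\bang\Delta,\Gamma_1\vdash M:\top\quad\bang\Delta,\Gamma_2\vdash N:A}
     {\bang\Delta,\Gamma_1,\Gamma_2\vdash\Let{*}{M}N:A}\\[1ex]
\frac{\bang\Delta,\Gamma_1\vdash M:\bang^n(A\otimes B)\qquad
      \bang\Delta,\Gamma_2,x:\bang^nA,y:\bang^nB\vdash N:D}
     {\bang\Delta,\Gamma_1,\Gamma_2\vdash\Let{\pair{x^A,y^B}^n}{M}N:D}
\end{gather*}
\caption{The type system}\label{tab:typing}
\end{table}

\begin{lemma}\label{lem:valid}
A judgment is valid if and only if (i) it is derivable when every
premise receives the whole context and no context is required to be
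banged, and (ii) every linear variable, whether in the context or
bound, is used linearly in its scope.
\end{lemma}
\begin{proof}
Both directions are inductions on the term. To rebuild a derivation,
pass the banged variables to all premises, and each linear variable to
the premise in which it occurs.\qed
\end{proof}

\subsection{Type casting and substitution}

For $M$ of type $A\sub A'$, the \emph{cast} $\cast{M}{A'}$ is defined
by recursion on $M$. The superscript $m$, the type $B'$ and the
targets of the inner casts are read off from $A'$:
\[
\begin{array}{ll}
\{x^A\}=x^{A'},\quad\{c^A\}=c^{A'},\quad\{*^n\}=*^m,\quad&
\{\lambda^nx^B.M\}=\lambda^mx^{B'}.\{M\},\\[.5ex]
\{\pair{M,N}^n\}=\pair{\{M\},\{N\}}^m,&\{MN\}=\{M\}N,\\[.5ex]
\{\Let{q}{M}N\}=\Let{q}{M}\{N\}.
\end{array}
\]
In $\{M\}N$, the cast changes only the result type of $M$. The term
$M[V/x]$ is obtained by replacing each free occurrence $x^B$ by
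$\cast{V}{B}$. We call this substitution \emph{admissible} if $x$ is
used linearly in $M$, or if $x$ and all free variables of $V$ are
banged.

\begin{lemma}\label{lem:syntax}
\begin{enumerate}
\item A judgment remains valid when the type of a variable in its
context is replaced by a subtype.
\item Casting preserves validity, erasure, values and simple values.
Casting a term to its own type does not change it.
\item Let $\Delta\vdash\Let{x}{V}M:D$ be valid. Then
$\Delta\vdash M[V/x]:D$ is valid if and only if the substitution is
admissible. This is always the case when $V$ is simple. If $M$ is a
value, so is $M[V/x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:valid}. Part 1 holds because $\sub$ is
transitive and banged variables stay banged. Part 2 is an induction
using part 1: a cast moves no occurrence, and never turns $\lambda^0$
into $\lambda^{m+1}$.

In part 3, condition (i) holds by part 2, and (ii) can fail only for a
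linear free variable of $V$. If there is one, (ii) holds exactly when
$x$ is used linearly. If there is none, the substitution is admissible
whether $x$ is linear or banged. By induction, a simple value of
banged type has only banged free variables, which gives the second
claim. The last claim is an induction on $M$.\qed
\end{proof}

Simplicity is needed here: the value $\Let{*}{x}*^1$ has a banged type
even when $x:\top$ is linear.

\subsection{Axiomatic equivalence}

The relation $\Delta\vdash M\approx M':A$ is the least congruence on
valid judgments that contains those instances of
Table~\ref{tab:axioms} in which both sides are valid. The usual
conditions against capture apply. The relation is clearly stable under
adding unused banged variables.

\begin{table}[t]
\small
\[
\begin{array}{lrcl}
(\beta_\lambda)&\Let{x}{V}M&\approx&M[V/x]\\
(\beta_\otimes)&\Let{\pair{x,y}^n}{\pair{V,W}^n}M&\approx&M[V/x][W/y]\\
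(\beta_*)&\Let{*}{*}M&\approx&M\\
(\eta_\lambda)&\lambda^nx^A.\cast{V}{A\loli B}\,x&\approx&V:\bang^n(A\loli B)\\
(\eta_{\rm let})&\Let{x^A}{N}x^A&\approx&N\\
(\eta_\otimes)&\Let{\pair{x,y}^n}{N}\pair{x,y}^n&\approx&N\\
(\eta_*)&\Let{*}{\cast{N}{\top}}*^n&\approx&N:\bang^n\top\\[1ex]
\ax{let}{1}&\Let{q}{(\Let{q'}{M}N)}P&\approx&\Let{q'}{M}\Let{q}{N}P\\
\ax{let}{2}&\Let{q}{V}\Let{q'}{W}M&\approx&\Let{q'}{W}\Let{q}{V}M\\
\ax{let}{\rm app}&\Let{x}{M}\Let{y}{N}xy&\approx&MN\\
\ax{let}{\lambda}&\Let{x}{V}\lambda^ny.M&\approx&\lambda^ny.\Let{x}{V}M\\
\ax{let}{\otimes}&\Let{x}{M}\Let{y}{N}\pair{x,y}^n&\approx&\pair{M,N}^n\\[1ex]
\ax{app}{\sub}&\cast{M}{B\loli D'}\cast{N}{B}&\approx&
   \cast{\cast{M}{A\loli D}\cast{N}{A}}{D'}\\
\ax{let}{\sub}&\Let{x^{A'}}{\cast{M}{A'}}N&\approx&\Let{x^A}{M}N\\
\ax{pair}{\sub}&\Let{\pair{x^{A'},y^{B'}}^{m}}{\cast{M}{\bang^m(A'\otimes B')}}N
   &\approx&\Let{\pair{x^A,y^B}^n}{M}N\\
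\ax{unit}{\sub}&\Let{*}{\cast{\cast{M}{\bang^n\top}}{\top}}N&\approx&
   \Let{*}{\cast{M}{\top}}N
\end{array}
\]
\caption{The equations. In $\ax{app}{\sub}$, the term $M$ has type
$\bang^n(A\loli D)$.}\label{tab:axioms}
\end{table}

These are the axioms of \cite{SV08}, with three implicit points
spelled out. The casts to $\top$ are written, since otherwise
$(\eta_*)$ would be typable only for $n=0$. In $\ax{let}{\otimes}$,
the variables $x,y$ have the types of $M,N$. Finally, we have given
the clauses of the cast, which \cite{SV08} obtains by an unstated
induction; Remark~\ref{rem:cast} shows that their choice is
immaterial.

\section{Linear categories for duplication}\label{sec:cat}

\subsection{Idempotent comonads and coercions}

We write composition in diagrammatic order, and usually suppress
associativity and unit isomorphisms.

\begin{definition}[\cite{SV08}]\label{def:model}\rm
A \emph{linear category for duplication}, or \emph{model}, is a
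symmetric monoidal category $(\C,\otimes,\top)$ with:
\begin{itemize}
\item a monoidal comonad $(L,\delta,\eps,d,d_\top)$ for which
$\delta$, $d:LX\otimes LY\to L(X\otimes Y)$ and $d_\top:\top\to L\top$
are invertible;
\item commutative comonoids $(LX,\triangle,\lozenge)$ such that
$\triangle$ and $\lozenge$ are monoidal natural transformations and
coalgebra morphisms, and $\delta$ is a comonoid morphism;
\item a strong monad $(T,\eta,\mu,t)$;
\item a bifunctor $\loli:\C^{\rm op}\times\C\to\C$ and a natural
bijection $\Phi:\C(X,Y\loli Z)\to\C(X\otimes Y,TZ)$.
\end{itemize}
\end{definition}

Write $\eps^n:L^nY\to Y$ and $d^n:L^nX\otimes L^nY\to L^n(X\otimes Y)$
for the iterated maps. Call an object \emph{duplicable} if it has the
form $LX_1\otimes\dots\otimes LX_r$, with $r\geq0$.

\begin{lemma}\label{lem:lift}
Let $X$ be duplicable. Every $f:X\to Y$ has a unique \emph{lifting}
$f^{(n)}:X\to L^nY$ with $f^{(n)};\eps^n=f$. Every arrow $X\to LY$ is
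a comonoid morphism.
\end{lemma}
\begin{proof}
Since $d$ and $d_\top$ are comonoid isomorphisms, we may take $X=LZ$.
The arrow $\delta;Lf$ lifts $f$ for $n=1$. Both $\eps_{LY}$ and
$L\eps_Y$ are inverse to $\delta_Y$, so any $g:LZ\to LY$ satisfies
\[
g=\delta;\eps_{LZ};g=\delta;Lg;\eps_{LY}=\delta;L(g;\eps_Y).
\]
Hence $g$ is determined by $g;\eps_Y$, and is a composite of comonoid
morphisms. Iterating gives the case of any $n$.\qed
\end{proof}

We put $f^{(0)}=f$ for any source. By uniqueness, $\id_\top^{(n)}$ is
inverse to $\eps^n:L^n\top\to\top$.

Choose an object $\Theta(\alpha)$ for each type constant. Each type
$A$ then denotes an object $\den{A}$, with $!$ read as $L$, and each
context denotes the tensor of its types. For a subtyping
$A=\bang^nA_0\sub\bang^mB_0=B$ with $A_0,B_0$ not banged, define the
\emph{coercion}
\[
I_{A,B}=(\eps^n;I_0)^{(m)}.
\]
Here $I_0:\den{A_0}\to\den{B_0}$ is $\id$, $I\loli I$ or $I\otimes I$,
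according to the subtyping rule. This is one of the canonical arrows
of \cite{SV08}, and hence the coercion used there.

\begin{lemma}\label{lem:coercion}
We have $I_{A,B};I_{B,D}=I_{A,D}$ and $I_{\bang^nA,A}=\eps^n$; in
particular $I_{A,A}=\id$. Moreover,
\begin{equation}\label{eq:d}
d^n;I_{\bang^n(A\otimes B),\bang^m(A'\otimes B')}
=(I_{\bang^nA,\bang^mA'}\otimes I_{\bang^nB,\bang^mB'});d^m.
\end{equation}
\end{lemma}
\begin{proof}
Each equation is between arrows into some $L^mY$ whose source is
duplicable unless $m=0$. It therefore suffices to compare them after
$\eps^m$. The first two then follow by induction on the types, from
the functoriality of $\otimes$ and $\loli$. They give
$I_{\bang^nA,\bang^mA'};\eps^m=\eps^n;I_{A,A'}$. Since $\eps$ is
monoidal, both sides of (\ref{eq:d}) become
$(\eps^n;I_{A,A'})\otimes(\eps^n;I_{B,B'})$.\qed
\end{proof}

\subsection{Arrows with named inputs}

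We use the notation of Moggi's metalanguage \cite{Moggi}. An
\emph{expression} over $\Delta$ is an arrow with source
$\den{\Delta}$; we also allow linear variables that range over
arbitrary objects. We write $h(f)$ for $f;h$, and $(f,g)$ for
$f\otimes g$. The expression $g[f/x]$ feeds $f$ into the input $x$ of
$g$. Taking $x$ to be the last input of $g$, we put
\[
\bind{x}{f}g=(\id\otimes f);t;Tg;\mu,\qquad
\Lambda x.g=\Phi^{-1}(g),\qquad f\cdot a=\Phi(\id)(f,a).
\]
A banged variable is copied by $\triangle$ when two operands share it,
and discarded by $\lozenge$ when it is unused. By the comonoid laws
and naturality, it does not matter where this is done. The axioms for
$T$ and $\Phi$ give
\begin{gather}
\begin{gathered}
\bind{x}{\eta(f)}g=g[f/x],\qquad \bind{x}{f}\eta(h(x))=Th(f),\\
\bind{y}{\bind{x}{f}g}g'=\bind{x}{f}\bind{y}{g}g',
\end{gathered}\label{eq:T}\\[1ex]
\begin{gathered}
(\Lambda x.g)\cdot a=g[a/x],\qquad\Lambda x.(f\cdot x)=f,\\
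(h\loli h')(f)\cdot a=Th'(f\cdot h(a)).
\end{gathered}\label{eq:E}
\end{gather}

\begin{lemma}\label{lem:push}
The substitution $[f/x]$ commutes with each of these operations when
$x$ is an input of exactly one operand. If $x$ and all variables of
$f$ are banged, it also commutes with copying, discarding and lifting.
\end{lemma}
\begin{proof}
The first claim is the functoriality of $\otimes$ and the naturality
of $t$ and $\Phi$. In the second, $f$ is a comonoid morphism by
Lemma~\ref{lem:lift}, and $g^{(n)}[f/x]$ is a lifting of $g[f/x]$.\qed
\end{proof}

We extend the notation to patterns. In $g[f/\pair{x,y}^n]$, the arrow
$(d^n)^{-1}(f)$ is fed into $x$ and $y$. In $g[f/{*}]$, the arrow $f$,
whose target is $\top$, is tensored with $g$. Finally,
$\bind{q}{f}g$ means $\bind{w}{f}g[w/q]$.

\subsection{The category $\K$}

Consider the simply typed lambda calculus with $\to$, $\times$ and
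$1$, whose base types are the $\alpha$ and one more type $o$. Let
$|A|$ be the simple type given by
\begin{gather*}
|\alpha|=\alpha,\qquad|\top|=1,\qquad|\bang A|=|A|,\qquad
|A\otimes B|=|A|\times|B|,\\
|A\loli B|=|A|\to(|B|\to o)\to o.
\end{gather*}
We add a constant $c:|A_c|$ for each $c$, which behaves like a free
variable. Equality of simply typed terms means $\beta\eta$-equality.
The two facts that we assume are the following.
\begin{description}
\item[\rm(SN)] $\beta$-reduction, including
$\pi_i(s_1,s_2)\to s_i$, is strongly normalizing \cite{GLT}.
\item[\rm(NF)] Every term is equal to exactly one \emph{long normal
form} \cite{JG}. The long normal forms are $()$, $(s,s')$ and
$\lambda x.s$ with $s,s'$ long normal, and the neutral terms of base
type. A \emph{neutral} term is a variable or constant followed by
projections and applications to long normal forms.
\end{description}
By (NF), a term $f\,s_1\cdots s_r$ of base type, with $f$ a variable,
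determines $f$, and determines each $s_i$ up to equality.

\begin{lemma}\label{lem:curry}
Two simply typed terms of the same type in the same context are equal
if they differ only in the types of their bound variables.
\end{lemma}
\begin{proof}
Contract the same redexes in both terms until, by (SN), both are
$\beta$-normal. In a $\beta$-normal term, the context and the type
determine all annotations. Indeed, the type of an abstraction or pair
gives the types of its parts, and the type of a head variable or
constant gives the types of its arguments.\qed
\end{proof}

Let $\K$ be the cartesian closed category of simple types and terms.
It is a model, with $\otimes=\times$, $L=\mathrm{Id}$, the diagonal
comonoids,
\[
X\loli Y=X\to(Y\to o)\to o\qquad\text{and}\qquad TY=1\loli Y.
\]
The monad $T$ is the continuation monad with a dummy argument, and
$\Phi$ is uncurrying. With $\Theta(\alpha)=\alpha$ we have
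$\den{A}=|A|$, and all coercions are identities.

\section{Denotational semantics}\label{sec:den}

\subsection{Interpretation of the language}

An \emph{interpretation} $\Theta$ in a model chooses the objects
$\Theta(\alpha)$ and arrows $\Theta(c):\top\to\den{A_c}$. A term
$\Delta\vdash M:A$ denotes an arrow $\dc{M}:\den{\Delta}\to T\den{A}$,
and a value also denotes an arrow $\dv{V}:\den{\Delta}\to\den{A}$. In
our notation, the clauses of \cite{SV08} are as follows, where $x$ is
declared of type $A$ in the first one.
\[
\begin{array}{ll}
\dv{x^B}=I_{A,B}(x)&\dc{U}=\eta(\dv{U})\\[.5ex]
\dv{c^B}=I_{A_c,B}(\Theta(c))&
  \dc{MN}=\bind{u}{\dc{M}}\bind{a}{\dc{N}}u\cdot a\\[.5ex]
\dv{*^n}=\id_\top^{(n)}&
  \dc{\pair{M,N}^n}=\bind{a}{\dc{M}}\bind{b}{\dc{N}}\eta(d^n(a,b))\\[.5ex]
\dv{\lambda^nx.M}=(\Lambda x.\dc{M})^{(n)}&
  \dc{\Let{q}{M}N}=\bind{q}{\dc{M}}\dc{N}\\[.5ex]
\dv{\pair{V,W}^n}=d^n(\dv{V},\dv{W})\quad&
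  \dv{\Let{q}{V}W}=\dv{W}[\dv{V}/q]
\end{array}
\]
When $q$ is a variable, the clause for $\dc{\Let{q}{M}N}$ follows from
the one for application, by (\ref{eq:T}) and (\ref{eq:E}). Two
derivations of a judgment differ only in which premises receive an
unused banged variable. By Lemma~\ref{lem:lift} and the counit law,
they have the same denotation.

Let $\CL$ have the types as objects, and the $\approx$-classes of
values $x:A\vdash V:B$ as arrows $A\to B$. We can now state the
theorem of Selinger and Valiron.

\begin{theorem}\label{thm:main}
Let $\Delta\vdash M:A$ and $\Delta\vdash M':A$ be valid.
\begin{enumerate}
\item {\rm(Indexation)} If $\Erase(M)=\Erase(M')$, then $M\approx M'$.
\item {\rm(Soundness)} If $M\approx M'$, then $\dc{M}=\dc{M'}$ under
every interpretation, and also $\dv{M}=\dv{M'}$ if both are values.
\item {\rm(Completeness)} If $\dc{M}=\dc{M'}$ under every
interpretation, then $M\approx M'$.
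\item {\rm(Internal language)} $\CL$ is a model with $LA=\bang A$ and
$TA=\top\loli A$. Under the identity interpretation,
$\dv{x:A\vdash V:B}$ is the class of $V$, and $\dc{x:A\vdash N:B}$ is
the class of $\lambda{*}.N$.
\end{enumerate}
\end{theorem}

\subsection{Soundness for computations}

\begin{lemma}\label{lem:sem}
The following hold, with 2 and 4 applying both to $\dc{-}$ and, for
values, to $\dv{-}$.
\begin{enumerate}
\item $\dc{V}=\eta(\dv{V})$.
\item Changing the type of $x$ from $A$ to $A'\sub A$ changes
$\den{M}$ to $\den{M}[I_{A',A}(x)/x]$.
\item $\dc{\cast{M}{A'}}=TI_{A,A'}(\dc{M})$ and
$\dv{\cast{V}{A'}}=I_{A,A'}(\dv{V})$.
\item $\den{M[V/x]}=\den{M}[\dv{V}/x]$ for an admissible substitution.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is an induction on $V$, using the first law in (\ref{eq:T}).

In part 2, either $x$ is used linearly or both $A$ and $A'$ are
banged. Lemma~\ref{lem:push} thus moves the substitution to the
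occurrences $x^B$, where $I_{A',A};I_{A,B}=I_{A',B}$.

Part 3 is an induction on the term. Variables and constants use the
composition of coercions, and pairs use (\ref{eq:d}). Applications use
the last law in (\ref{eq:E}), and for a $\mathsf{let}$ the coercion
moves into the body by (\ref{eq:T}). For $*^n$ and $\lambda^nx.M$,
cast to $*^m$ and $\lambda^mx.\{M\}$, we compare the two sides after
$\eps^m$. For $*^n$, both give $\id_\top$. For $\lambda^nx.M$, the
induction hypothesis and part 2 show that they give
$\Lambda x.TI(\dc{M}[I(x)/x])$ and $(I\loli I)(\Lambda x.\dc{M})$.
These agree by (\ref{eq:E}).

In part 4, admissibility again lets Lemma~\ref{lem:push} move the
substitution to the occurrences $x^B$. There, parts 1 and 3 apply.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $M\approx M'$, then $\dc{M}=\dc{M'}$. The two sides of an instance
of $(\beta_\lambda)$, $(\beta_\otimes)$, $(\beta_*)$ or
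$(\eta_\lambda)$ whose left side is a value have the same value
denotation.
\end{lemma}
\begin{proof}
The denotation $\dc{-}$ is compositional, so it suffices to check the
axioms. By Lemma~\ref{lem:sem}(1), we have
$\den{\Let{q}{V}M}=\den{M}[\dv{V}/q]$ for both kinds of denotation.
This gives $(\beta_*)$ and $\ax{let}{2}$. It gives $(\beta_\lambda)$
and $(\beta_\otimes)$ by Lemma~\ref{lem:sem}(4), since validity of
both sides makes the substitutions admissible. It gives
$\ax{let}{\lambda}$ by Lemma~\ref{lem:push}, since for $n\geq1$
validity makes $x$ and the variables of $V$ banged.

The axioms $(\eta_{\rm let})$, $\ax{let}{1}$, $\ax{let}{\rm app}$ and
$\ax{let}{\otimes}$ are instances of (\ref{eq:T}). So are
$(\eta_\otimes)$ and $(\eta_*)$, after cancelling $d^n$ and
$\id_\top^{(n)}$ against their inverses. The left side of
$(\eta_\lambda)$ has value denotation
\[
(\Lambda x.\,\eps^n(\dv{V})\cdot x)^{(n)}=(\eps^n(\dv{V}))^{(n)}=\dv{V}.
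\]

For the last four axioms we use Lemma~\ref{lem:sem}(2,3) and
Lemma~\ref{lem:coercion}. If $N$ has type $C$, both sides of
$\ax{app}{\sub}$ denote
\[
\bind{u}{\dc{M}}\bind{a}{\dc{N}}TI_{D,D'}(\eps^n(u)\cdot I_{C,A}(a)).
\]
Both sides of $\ax{let}{\sub}$ denote $\bind{w}{\dc{M}}\dc{N}[I(w)/x]$.
The same holds for $\ax{pair}{\sub}$, with the pair pattern in place
of $x$, by (\ref{eq:d}). Finally, $\ax{unit}{\sub}$ is a composition
of coercions.\qed
\end{proof}

This does not yet prove soundness for values. A chain of equations
between two values may pass through terms that are not values, and
$\eta$ need not be monic. The missing clause will come from the normal
forms.

\subsection{The denotation in $\K$}

Interpret the language in $\K$ with $\Theta(c)=c$. Write $V^\dagger$
for $\dv{V}$, and $\cps{M}$ for $\dc{M}$ applied to the dummy argument.
We obtain the continuation-passing translation:
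\begin{gather*}
x^\dagger=x,\qquad c^\dagger=c,\qquad *^\dagger=(),\qquad
(\lambda x.M)^\dagger=\lambda x.\lambda k.\cps{M}k,\\
\pair{V,W}^\dagger=(V^\dagger,W^\dagger),\qquad\cps{V}k=k\,V^\dagger,\\
\cps{MN}\,k=\cps{M}(\lambda u.\cps{N}(\lambda a.u\,a\,k)),\qquad
\cps{\pair{M,N}}\,k=\cps{M}(\lambda a.\cps{N}(\lambda b.k(a,b))),\\
\cps{\Let{\pair{x,y}}{M}N}\,k=\cps{M}(\lambda w.(\cps{N}k)[\pi_1w/x,\pi_2w/y]),\\
\cps{\Let{*}{M}N}\,k=\cps{M}(\lambda w.\cps{N}k).
\end{gather*}
Apart from the types of bound variables, these clauses depend only on
erasures. Lemma~\ref{lem:curry} therefore gives the following.

\begin{lemma}\label{lem:erase}
Let $\Delta\vdash M:A$ and $\Delta'\vdash M':A'$, with
$|\Delta|=|\Delta'|$ and $|A|=|A'|$. If $\Erase(M)=\Erase(M')$, then
$\cps{M}=\cps{M'}$.\qed
\end{lemma}

\section{Normal forms}\label{sec:nf}

A type is \emph{prime} if it is $\bang^n\alpha$ or
$\bang^n(A\loli B)$, and a context is prime if all its types are.
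Until Theorem~\ref{thm:faithful}, terms contain no constants. For
values, we write $V\equiv W$ if $V\approx W$ and $\dv{V}=\dv{W}$ under
every interpretation.

\subsection{Opening a variable}

We first decompose a variable $z:A$ into prime variables. By recursion
on $A$, we define a prime context $\Gamma_z$, a simple value
$\Gamma_z\vdash p_z:A$, and a prefix $\mathsf{open}\;z$ that binds
$\Gamma_z$.
\begin{itemize}
\item If $A$ is prime, then $\Gamma_z=(z:A)$, $p_z=z^A$, and
$\Open{z}P$ is $P$.
\item If $A=\bang^n\top$, then $\Gamma_z$ is empty, $p_z=*^n$, and
$\Open{z}P$ is $\Let{*}{z^\top}P$.
\item If $A=\bang^n(A_1\otimes A_2)$, take fresh variables
$z_i:\bang^nA_i$. Then $\Gamma_z=\Gamma_{z_1},\Gamma_{z_2}$ and
$p_z=\pair{p_{z_1},p_{z_2}}^n$, and $\Open{z}P$ is
\[
\Let{\pair{z_1,z_2}^n}{z^A}\Open{z_1}\Open{z_2}P.
\]
\end{itemize}
The arrow $\dv{p_z}$ is invertible in every model, being built from
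the isomorphisms $d^n$ and $\id_\top^{(n)}$. In $\K$, the term
$\cps{\Open{z}P}$ is $\cps{P}$ with the variables of $\Gamma_z$
replaced by iterated projections of $z$. Substituting $p_z^\dagger$
for $z$ gives back $\cps{P}$.

\begin{lemma}\label{lem:open}
If $\Delta,z:A\vdash M:D$, then $M\approx\Open{z}M[p_z/z]$.
\end{lemma}
\begin{proof}
We use induction on $A$; the prime case is trivial. Otherwise, let $S$
be $*^n$ or $\pair{z_1,z_2}^n$, and let $q$ be the corresponding
pattern. Write $M'$ for $M$ with $z$ renamed to $z'$. By
$(\beta_\lambda)$, then $(\eta_*)$ or $(\eta_\otimes)$, then
$\ax{let}{1}$ and $(\beta_\lambda)$,
\begin{align*}
M&\approx\Let{z'}{z}M'\approx\Let{z'}{(\Let{q}{z}S)}M'\\
 &\approx\Let{q}{z}\Let{z'}{S}M'\approx\Let{q}{z}M[S/z].
\end{align*}
This settles the unit case. In the tensor case, apply the induction
hypothesis to $z_1$ and then to $z_2$, noting that
$M[S/z][p_{z_1}/z_1][p_{z_2}/z_2]=M[p_z/z]$.\qed
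\end{proof}

\subsection{Evaluation}

\begin{lemma}\label{lem:eval}
Let $\Delta\vdash M:D$ with $\Delta$ prime. Then $M$ is equivalent to
a simple value $S$, or to a term
\[
\Let{z^B}{f^{A\loli B}S}P
\]
with $S$ simple and $f$ declared in $\Delta$ of type
$\bang^n(A\loli B)$. If $M$ is a value, the first case holds with
$M\equiv S$.
\end{lemma}
\begin{proof}
An \emph{evaluation context} $E$ is a nesting of frames
\[
[\,]N,\quad S[\,],\quad\pair{[\,],N}^n,\quad\pair{S,[\,]}^n,\quad
\Let{\pair{x,y}^n}{[\,]}N,\quad\Let{*}{[\,]}N.
\]
Since $\Delta$ is prime, a simple value of tensor type is a pair, and
one of unit type is some $*^n$. By induction on $M$, either $M$ is
simple, or $M=E[R]$ where $R$ is a \emph{call} $fS$ to a variable or
one of the redexes
\[
(\lambda^0x.N)S,\qquad\Let{\pair{x,y}^n}{\pair{S,S'}^n}N,\qquad
\Let{*}{*}N.
\]
While $R$ is a redex, contract it. By Lemma~\ref{lem:syntax}(3), this
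is an instance of a $\beta$-axiom.

The process terminates. To see this, forget all bangs and superscripts,
read $\loli$ as $\to$, and translate $\Let{\pair{x,y}}{N}N'$ as
$(\lambda x.\lambda y.N')(\pi_1N)(\pi_2N)$ and $\Let{*}{N}N'$ as
$(\lambda w.N')N$. Casts become invisible, and each contraction becomes
at least one $\beta$-step between simply typed terms. So (SN) applies.

If $M$ is a value, so is $R$, which is therefore not a call. The
contraction then yields a value, with the same value denotation by
Lemma~\ref{lem:sound}. This proves the last claim.

Suppose that the process stops at $E[R]$ with $R$ a call. For each
frame $F$ and term $N$, we have $F[N]\approx\Let{w}{N}Q$ for some $Q$.
For the first four frames, this is $\ax{let}{\rm app}$ or
$\ax{let}{\otimes}$, followed by $(\beta_\lambda)$ if the frame begins
with $S$. For the last two, it is $(\eta_{\rm let})$ followed by
$\ax{let}{1}$. Induction on $E$, with $(\eta_{\rm let})$ for the empty
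context and $\ax{let}{1}$ for each frame, now gives
$E[R]\approx\Let{z^{B'}}{R}P$ for some $P$.

It remains to use $f$ at its declared type. We have
$R=f^{A'\loli B'}S'$ with $A'\sub A$ and $B\sub B'$. Put
$S=\cast{S'}{A}$. Then $R\approx\cast{f^{A\loli B}S}{B'}$ by
$\ax{app}{\sub}$, and $\ax{let}{\sub}$ removes this cast.\qed
\end{proof}

\subsection{Existence and uniqueness}

\emph{Normal values} $v$ and \emph{normal terms} $e$ are the valid
terms in prime contexts generated by
\begin{align*}
v&::=x^{\bang^m\alpha}\mid *^m\mid\pair{v,v'}^m\mid\lambda^mz^A.\Open{z}e,\\
e&::=v\mid\Let{z^B}{f^{A\loli B}v}\Open{z}e,
\end{align*}
where $f$ is declared with some type $\bang^n(A\loli B)$. The two
kinds of translation that we shall meet are, for a fresh variable $k$,
\begin{equation}\label{eq:heads}
\cps{S}\,k=k\,S^\dagger,\qquad
\cps{\Let{z}{fS}P}\,k=f\,S^\dagger\,(\lambda z.\cps{P}k).
\end{equation}

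\begin{lemma}\label{lem:exist}
Every term $M$ in a prime context is equivalent to a normal term. If
$M$ is a value, then $M\equiv v$ for a normal value $v$.
\end{lemma}
\begin{proof}
Let the \emph{weight} $w(M)$ be the number of abstractions in the long
normal form of $\cps{M}k$. By Lemma~\ref{lem:sound}, equivalent terms
have the same weight. Also $w(\Open{z}P)=w(P)$, because replacing
variables by projections of a variable preserves long normal forms.
Assume the lemma for all weights below $r$.

First let $S$ be a simple value of weight at most $r$. We use an inner
induction on $S$. If its type is $\bang^m\alpha$ or $\bang^m\top$, it
is already normal. If it has a tensor type, it is a pair whose
components have weight at most $r$, and we normalize these. If it has
type $\bang^m(A\loli B)$, then $(\eta_\lambda)$ and
Lemma~\ref{lem:open} give
\[
S\equiv\lambda^mz^A.\cast{S}{A\loli B}\,z\equiv\lambda^mz^A.\Open{z}P
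\]
for some $P$ in a prime context. The first step is well-typed because,
for $m\geq1$, the variables of $S$ are banged. Both steps preserve
value denotations by Lemma~\ref{lem:sound}, since the value denotation
of an abstraction depends only on the computational denotation of its
body. Now $w(S)=w(P)+2$, so $P\approx e$ for a normal $e$. Hence
$S\equiv\lambda^mz^A.\Open{z}e$.

Now let $M$ be any term of weight $r$. By Lemmas~\ref{lem:eval}
and~\ref{lem:open}, it is equivalent to a simple value, or to a term
$\Let{z}{fS}\Open{z}P$ with $f$ used at its declared type and $P$ in a
prime context. The first case has been treated, and covers the claim
about values. In the second, $r=w(S)+w(P)+1$ by (\ref{eq:heads}), so
both $S$ and $P$ can be normalized.\qed
\end{proof}

\begin{lemma}\label{lem:unique}
Let $e,e'$ be normal terms of the same type, in contexts that agree on
their common variables. If $\cps{e}=\cps{e'}$, then $e=e'$.
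\end{lemma}
\begin{proof}
We use induction on $e$. By (\ref{eq:heads}) and (NF), the terms
$\cps{e}k$ and $\cps{e'}k$ have the same head variable and equal
arguments.

Suppose the head is a variable $f\neq k$. Then both terms begin with a
call to $f$, whose declaration fixes $A$ and $B$. The arguments of the
two calls have equal translations. So do the two remaining normal
terms, as we see by applying the last argument of $f$ to $p_z^\dagger$.
The induction hypothesis applies to both.

Suppose the head is $k$. Then $e,e'$ are normal values with
$e^\dagger=e'^\dagger$, and their common type fixes their outermost
constructor and its annotations. Two variables are identical by (NF),
and so, trivially, are two units. For pairs, project and use the
induction hypothesis. For abstractions, apply both translations to
$p_z^\dagger$ and use the induction hypothesis.\qed
\end{proof}

\begin{theorem}\label{thm:faithful}
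Let $\Delta\vdash M:A$ and $\Delta\vdash M':A$ be arbitrary valid
judgments with $\cps{M}=\cps{M'}$. Then $M\approx M'$. If both terms
are values, then $M\equiv M'$.
\end{theorem}
\begin{proof}
Replace each constant $c$ of $M$ or $M'$ by a fresh variable of the
banged type $A_c$, obtaining $M_0$ and $M_0'$. Then substitute $p_z$
for every variable $z$ of the enlarged context, obtaining $M_1$ and
$M_1'$ in a prime context. By (NF) and Lemma~\ref{lem:sem}(4), both
steps preserve the equality of translations. By
Lemmas~\ref{lem:exist}, \ref{lem:sound} and~\ref{lem:unique}, $M_1$
and $M_1'$ are equivalent to the same normal term. Hence
$M_0\approx M_0'$ by Lemma~\ref{lem:open}. Binding the new variables
to their constants by $\mathsf{let}$ and applying $(\beta_\lambda)$
gives $M\approx M'$.

If both terms are values, Lemma~\ref{lem:exist} also gives
$\dv{M_1}=\dv{M_1'}$. By Lemma~\ref{lem:sem}(4), we may cancel the
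isomorphisms $\dv{p_z}$ and then substitute the arrows $\Theta(c)$.
This yields $\dv{M}=\dv{M'}$.\qed
\end{proof}

\section{Completeness}\label{sec:compl}

\subsection{Equivalence of terms}

\begin{proof}[of Theorem~\ref{thm:main}, parts 1--3]
Under the hypothesis of any of the three parts, $\cps{M}=\cps{M'}$.
This is Lemma~\ref{lem:erase} for part 1, Lemma~\ref{lem:sound} for
part 2, and the case of the model $\K$ for part 3. The conclusions are
then given by Theorem~\ref{thm:faithful} and
Lemma~\ref{lem:sound}.\qed
\end{proof}

\begin{remark}\label{rem:cast}
Any other cast that preserves validity and erasure, and is the
identity along trivial subtypings, defines the same relation
$\approx$. Its axioms differ from ours only in indexation, so they
follow from ours by part 1. Conversely, the equivalences derived in
Section~\ref{sec:nf} use only these properties of the cast, since a
tuple of variables and units has at most one indexation of a given
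type.
\end{remark}

\subsection{The category $\CL$}

Table~\ref{tab:syn} recalls the structure that \cite{SV08} puts on
$\CL$, and adds the inverses. By part 1, the annotations may be left
out.

\begin{table}[t]
\small
\[
\begin{array}{ll}
\id,\ \eps,\ \delta,\ \delta^{-1},\ d_\top^{-1}:\ x&
  \triangle:\ \pair{x,x}\qquad\lozenge:\ *\\
d,\ d^{-1}:\ \Let{\pair{y,z}}{x}\pair{y,z}&d_\top:\ \Let{*}{x}*\\
\sigma:\ \Let{\pair{y,z}}{x}\pair{z,y}&
  \lambda^{-1}:\ \pair{*,x}\qquad\rho^{-1}:\ \pair{x,*}\\
\lambda:\ \Let{\pair{y,z}}{x}\Let{*}{y}z\quad&
  \rho:\ \Let{\pair{y,z}}{x}\Let{*}{z}y\\
\eta:\ \lambda{*}.x\qquad\mu:\ \lambda{*}.(x\,{*})\,{*}&
  t:\ \Let{\pair{y,z}}{x}\lambda{*}.\pair{y,z\,{*}}\\
\multicolumn{2}{l}{\alpha:\ \Let{\pair{a,y}}{x}\Let{\pair{b,z}}{y}\pair{\pair{a,b},z}}\\
\multicolumn{2}{l}{\alpha^{-1}:\ \Let{\pair{y,z}}{x}\Let{\pair{a,b}}{y}\pair{a,\pair{b,z}}}
\end{array}
\]
\[
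\begin{array}{rcl}
(x\vdash V);(y\vdash W)&=&x\vdash\Let{y}{V}W\\
(x\vdash V)\otimes(y\vdash W)&=&z\vdash\Let{\pair{x,y}}{z}\pair{V,W}\\
(x\vdash V)\loli(y\vdash W)&=&z\vdash\lambda x.\Let{y}{zV}W\\
\Phi(x\vdash V)&=&z\vdash\lambda{*}.\Let{\pair{x,y}}{z}Vy\\
\Phi^{-1}(z\vdash W)&=&x\vdash\lambda y.\Let{z}{\pair{x,y}}W{*}
\end{array}
\]
\caption{The structure of $\CL$. The maps in the upper part have the
free variable $x$.}\label{tab:syn}
\end{table}

On arrows, $T$ is $\id_\top\loli(-)$. To define $L$, we associate to a
value $\Delta\vdash V:B$ a value $\bang\Delta\vdash V^!:\bang B$ with
the same erasure, where now $\bang\Delta$ adds one bang to each type:
\begin{gather*}
(x^B)^!=x^{\bang B},\quad(c^B)^!=c^{\bang B},\quad(*^n)^!=*^{n+1},\quad
(\lambda^nx.M)^!=\lambda^{n+1}x.M,\\
(\pair{V,W}^n)^!=\pair{V^!,W^!}^{n+1},\qquad
(\Let{*}{V}W)^!=\Let{*}{V}W^!,\\
(\Let{x^A}{V}W)^!=\Let{x^{\bang A}}{V^!}W^!,\\
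(\Let{\pair{x,y}^n}{V}W)^!=\Let{\pair{x,y}^{n+1}}{V^!}W^!.
\end{gather*}
The subterms left unchanged remain valid by Lemma~\ref{lem:syntax}(1).
We put $LV=V^!$.

\begin{proof}[of Theorem~\ref{thm:main}, part 4]
Define $J:\CL\to\K$ by $JA=|A|$ and $JV=V^\dagger$. By part 2 and
Theorem~\ref{thm:faithful}, two parallel values are equivalent if and
only if they have the same image under $J$.

The map $J$ takes each operation of $\CL$ to the corresponding
operation of $\K$. For $L$, this is Lemma~\ref{lem:erase} with (NF).
Composition, and the entries of Table~\ref{tab:syn} that contain no
abstraction, translate to the usual terms for the cartesian structure.
Writing $w$ for the dummy argument, the other entries translate to
\[
\begin{array}{ll}
\eta:\ \lambda w.\lambda k.\,k\,x,&
\mu:\ \lambda w.\lambda k.\,x\,()\,(\lambda u.\,u\,()\,k),\\[.5ex]
t:\ \lambda w.\lambda k.\,(\pi_2x)\,()\,(\lambda b.\,k(\pi_1x,b)),\quad&
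V\loli W:\ \lambda x.\lambda k.\,z\,V^\dagger(\lambda y.\,k\,W^\dagger),\\[.5ex]
\Phi V:\ \lambda w.\lambda k.\,V^\dagger[\pi_1z/x]\,(\pi_2z)\,k,&
\Phi^{-1}W:\ \lambda y.\lambda k.\,W^\dagger[(x,y)/z]\,()\,k.
\end{array}
\]
These are the monad and exponential structure of $\K$.

It follows that all the operations respect $\approx$. It also follows
that an equation between parallel arrows built from them holds in
$\CL$ as soon as it holds in $\K$. Now that the inverses have been
named, every requirement in Definition~\ref{def:model} is such an
equation, including the category laws, functoriality and naturality.
Since $\K$ is a model, so is $\CL$.

The identity interpretation is given by $\Theta(\alpha)=\alpha$ and
$\Theta(c)=(x:\top\vdash\Let{*}{x}c)$, and $J$ carries it to our
interpretation in $\K$. Denotations are built from $\Theta$ and the
operations of the model, so $J$ preserves them. For denotations in
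$\CL$, we therefore have
\[
J\dv{V}=V^\dagger=JV,\qquad
J\dc{N}=\lambda w.\cps{N}=J(\lambda{*}.N).
\]
As $J$ is faithful, $\dv{V}$ is the class of $V$, and $\dc{N}$ is the
class of $\lambda{*}.N$.\qed
\end{proof}

The last step applies equally to a context $x_1:A_1,\dots,x_n:A_n$.
The denotations are then $V$ and $\lambda{*}.N$, preceded by the
$\mathsf{let}$s that split a variable of type
$A_1\otimes\dots\otimes A_n$.

\section{Conclusion}

We have derived independence of indexation, soundness for values,
completeness and the internal language property from the faithfulness
of one model. The argument also shows that $\approx$ is decidable,
since it suffices to compare two long normal forms of the simply typed
lambda calculus. Linearity and subtyping thus decide which programs
are valid, but have no effect on which valid programs are equal. We
have treated the strictly linear language of \cite{SV08}. The affine
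language with sums, for which independence of indexation is
conjectured in \cite{CW}, would need a different class of normal
forms.

\end{document}
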